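\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\sqrL}{\sqrt{\mathbf{L}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
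\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lpq}{{\rL^p\rL^q}}
\newcommand{\Ldual}{{\rL^{\tilde p'}\rL^{\tilde q'}}}
\DeclareMathOperator{\re}{Re}

\title[Strichartz Estimates at Optimal Regularity]{Global Strichartz Estimates for Wave Equations with Structured Coefficients of Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global-in-time Strichartz estimates without loss of derivatives, including the inhomogeneous endpoint, for wave equations with coefficients of the form $b_j(t)a_j(x_j)$. No smallness is assumed. The coefficients need only satisfy an integral Zygmund condition, which is weaker than bounded variation, and in one spatial direction they may be merely bounded and measurable. Counterexamples show that the Zygmund condition cannot be replaced by any weaker integral modulus of smoothness, either in time or in a second spatial direction.
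\end{abstract}

\maketitle

\section{Introduction and Main Results}

The subject of this article is the Cauchy problem
\begin{equation}\label{eq:wave}
(\partial_t^2+P(t))u=F,\qquad u(0)=g,\qquad \partial_tu(0)=h
\end{equation}
on $\R\times\R^d$, $d\ge2$, for operators with separated variables,
\begin{equation}\label{eq:P}
P(t)=\sum_{j=1}^d b_j(t)L_j,\qquad L_j=-\frac1{\rho_j(x_j)}\,\partial_{x_j}a_j(x_j)\partial_{x_j}.
\end{equation}
The choice $\rho_j=1$ gives operators in divergence form, and $a_j=1$ gives operators in non-divergence form. We ask how rough the coefficients may be if all Strichartz estimates of the classical wave equation are to remain true.

For $P=-\Delta$ these estimates are
\begin{equation}\label{eq:classical}
\||D|^{1-\alpha}u\|_{\rL^p(\R;\rL^q)}\lesssim\|\nabla g\|_2+\|h\|_2+\||D|^{\tilde\alpha}F\|_{\rL^{\tilde p'}(\R;\rL^{\tilde q'})},
\end{equation}
where $|D|=\sqrt{-\Delta}$ and both $(p,q,\alpha)$ and $(\tilde p,\tilde q,\tilde\alpha)$ are \emph{admissible}, that is,
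\begin{equation}\label{eq:admissible}
2\le p\le\infty,\quad 2\le q<\infty,\quad \frac1p+\frac dq=\frac d2-\alpha,\quad \frac2p+\frac{d-1}q\le\frac{d-1}2.
\end{equation}
If the last inequality is an equality, the triple $(p,q,\alpha)$ and the pair $(p,q)$ are called \emph{strict}. The estimates go back to Strichartz \cite{Str}. The non-endpoint cases are due to Ginibre--Velo \cite{GV} and Lindblad--Sogge \cite{LS}, and the endpoint is due to Keel--Tao \cite{KT}.

We measure regularity by the second differences
\[
\Delta^2_\delta f(x)\coloneqq f(x+\delta)+f(x-\delta)-2f(x).
\]
For $M\ge2$, let $\cB_M$ be the set of measurable functions $f\colon\R\to[M^{-1},M]$, and define the \emph{integral Zygmund class}
\[
\cZ_M\coloneqq\big\{f\in\cB_M:\ \|\Delta^2_\delta f\|_{\rL^1(\R)}\le M\delta\ \text{ for all }\delta>0\big\}.
\]
Since $\|\Delta_\delta^2f\|_1\le2\delta\operatorname{Var}(f)$, every function of bounded variation with a positive lower bound lies in some $\cZ_M$. There are also nowhere differentiable functions with $\|\Delta_\delta^2 f\|_1=O(\delta)$, see \cite{Tar}.

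\begin{assumption}\label{ass:main}
For some $M\ge2$, the following hold.
\begin{enumerate}[label=$\bullet$]
\item $a_1,\rho_1\in\cB_M$.
\item $a_j,\rho_j\in\cZ_M$ for $2\le j\le d$.
\item $b_j\in\cZ_M$ for $1\le j\le d$.
\end{enumerate}
\end{assumption}

We equip $\rL^2=\rL^2(\R^d)$ with the scalar product $\langle u,v\rangle\coloneqq\int u\bar v\prod_j\rho_j(x_j)\dd x$.

\begin{definition}[Weak Solutions]\label{def:weak}
A function $u\in C(\R;\rH^1)\cap C^1(\R;\rL^2)$ with the prescribed initial data is a \emph{weak solution} of \eqref{eq:wave} if, for every $v\in\rH^1$,
\[
\frac{\mathrm d}{\mathrm dt}\langle\partial_tu,v\rangle+\sum_{j=1}^db_j\langle\rho_j^{-1}a_j\partial_{x_j}u,\partial_{x_j}v\rangle=\langle F,v\rangle\quad\text{in }\mathcal D'(\R).
\]
\end{definition}

Our main result says that \eqref{eq:classical} holds unchanged.

\begin{theorem}[Global-In-Time Strichartz Estimates]\label{thm:main}
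Suppose that Assumption~\ref{ass:main} holds. For $g\in\rH^1$, $h\in\rL^2$ and $F\in\rL^1_\loc(\R;\rL^2)$, there is a unique weak solution $u$ of \eqref{eq:wave}. For all admissible triples $(p,q,\alpha)$ and $(\tilde p,\tilde q,\tilde\alpha)$, it satisfies
\begin{equation}\label{eq:main}
\begin{split}
&\||D|^{1-\alpha}u\|_{\rL^p(\R;\rL^q)}+\|\nabla_{t,x}u\|_{\rL^\infty(\R;\rL^2)}\\
&\qquad\le C\big(\|\nabla g\|_2+\|h\|_2+\||D|^{\tilde\alpha}F\|_{\rL^{\tilde p'}(\R;\rL^{\tilde q'})}\big),
\end{split}
\end{equation}
where $C$ depends only on $d$, $M$ and the exponents.
\end{theorem}

Neither of the two Zygmund conditions in Assumption~\ref{ass:main} can be relaxed. Call $\omega\colon(0,\infty)\to(0,\infty)$ a \emph{modulus} if $\omega(\delta)$ is nondecreasing and $\omega(\delta)/\delta^2$ is nonincreasing.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\omega$ be a modulus with $\sup_{\delta>0}\omega(\delta)/\delta=\infty$. Then there is $f\in C^\infty(\R)\cap\cB_2$ with
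\begin{equation}\label{eq:modulus}
\|\Delta^2_\delta f\|_1+\|\Delta^2_\delta(1/f)\|_1\le\omega(\delta)\qquad(\delta>0)
\end{equation}
such that the homogeneous estimate
\begin{equation}\label{eq:hom}
\||D|^{1-\alpha}u\|_{\rL^p(\R;\rL^q)}\lesssim\|\nabla g\|_2+\|h\|_2\qquad(g,h\in C_c^\infty(\R^d),\ F=0)
\end{equation}
fails in each of the following cases. All coefficients that are not listed equal $1$.
\begin{enumerate}[label=(\alph*)]
\item $\rho_1=\rho_2=f$ or $a_1=a_2=1/f$, and $(p,q,\alpha)$ is any strict triple with $p<\infty$.
\item $b_1=f$, and $(p,q,\alpha)$ is any strict triple.
\end{enumerate}
\end{theorem}

Examples are $\omega(\delta)=\delta\log(\ee+1/\delta)$ and $\omega(\delta)=\delta\log(\ee+\delta)$, so the condition is sharp at small and at large scales. Part (a) also shows that only one spatial direction can be exempted from it. The optimality concerns classes defined by a modulus. Individual coefficients outside $\cZ_M$ may still be well behaved; see \cite{GG} for this phenomenon in the case of energy estimates.

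The closest earlier result is that of Frey and Mesfun \cite[Theorem~1.4]{FM}. They treat \eqref{eq:P} in divergence and in non-divergence form, with Lipschitz coefficients. They assume that the logarithm of each spatial coefficient has variation less than $4$, and that $\|b_j-1\|_\infty$ and $\|b_j'\|_1$ are sufficiently small. They obtain \eqref{eq:classical} for $\alpha\le2$ and $(\tilde p,\tilde q,\tilde\alpha)=(\infty,2,0)$, with $\|g\|_{\rH^1}$ in place of $\|\nabla g\|_2$. Theorem~\ref{thm:main} contains this result. It removes the three smallness conditions, the Lipschitz condition and the restrictions on the exponents.

The structural assumption goes back to Frey and Portal \cite{FP}. For $b_j=1$, Frey and Schippa \cite{FS} proved global estimates, inhomogeneous ones included, when $\operatorname{Var}(\log a_j)<2\pi$ for all $j$. So Theorem~\ref{thm:main} is, to our knowledge, new for time-independent coefficients as well. Both \cite{FM} and \cite{FS} rely on a one-dimensional dispersive bound of Beli, Ignat and Zuazua \cite{BIZ}, who also showed that this bound can fail when the variation is large. For the one-dimensional Schr\"odinger equation, Burq and Planchon \cite{BP} proved Strichartz estimates for coefficients of arbitrary finite variation, and it is suggested in \cite{FS} that their method might extend to higher dimensions.

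Some structure is necessary at this level of regularity. For general coefficients, local estimates without loss hold when two derivatives are bounded, by work of Smith \cite{Smi} and Tataru \cite{Tat}, and global ones were obtained by Metcalfe and Tataru \cite{MT} for asymptotically flat metrics. Below that regularity, losses occur in the examples of Smith and Tataru \cite{ST}.

\subsection{Methods}
We localize each of the commuting operators $\sqrt{L_j}$ to its own dyadic range $\sqrt{L_j}\simeq\lambda_j$. Time, the first direction and the remaining directions are then treated by three different arguments.

In time, we use a WKB parametrix with an amplitude, built from regularized coefficients. Its error is integrable under the Zygmund condition. The resulting energy estimate is essentially Tarama's \cite{Tar}.

In the first direction, we use no dispersion at all. If the other directions are flat, the equation is a family of Klein--Gordon equations on $\R^{d-1}$ with mass $\sqrt{L_1}\simeq\lambda_1$. This point of view is familiar from waveguides \cite{DR,HV}. At unit frequency these equations have the decay $\lambda_1^{-1}|t|^{-(d-1)/2}$. Bernstein's inequality for $L_1$, which needs no regularity, supplies exactly the missing factor $\lambda_1$.

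In the remaining directions, we change variables so that $L_j$ becomes $-\partial_{x_j}^2$ up to an error that is integrable in $x_j$, and we control the error by local smoothing. This scheme follows Staffilani--Tataru \cite{StT} and Burq--Planchon \cite{BP}. Sidewise energy estimates under the Zygmund condition were used for one-dimensional observability by Fanelli and Zuazua \cite{FZ}. Two obstacles arise in our setting. The Fourier transform in time is not available, and the Christ--Kiselev lemma does not reach $p=\tilde p=2$. We overcome both by a sidewise energy estimate for time-integrated quadratic expressions in $u$. It bounds the local smoothing norm by the energy and by the geometric mean of a Strichartz norm of $u$ and a dual Strichartz norm of $F$, so that the argument closes by absorption.

The counterexamples are built from the resonant coefficients of Colombini, De Giorgi and Spagnolo \cite{CDS}, which were used in the space variable in \cite{CZ}; see also \cite{BP,FZ}.

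\subsection{Outline}
Section~\ref{sec:prelim} collects tools from functional calculus. Section~\ref{sec:parametrix} contains the parametrix and the existence and uniqueness of weak solutions. Local smoothing is proved in Section~\ref{sec:smoothing}, Theorem~\ref{thm:main} in Section~\ref{sec:strichartz}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. An oscillatory integral estimate needed in Section~\ref{sec:strichartz} is deferred to Section~\ref{sec:osc}.

\subsection{Notation}
We write $\|\cdot\|_r$ for the $\rL^r$-norm. For a function on $I\times\R^d$, where $I$ is a time interval, $\Lpq$ stands for $\rL^p(I;\rL^q(\R^d))$. The norm of $\rL^r_{x_j}\rL^2$ is obtained by taking first the $\rL^2$-norm in $t\in I$ and all $x_k$ with $k\ne j$, and then the $\rL^r$-norm in $x_j$. Implicit constants may depend on $d$, $M$, the exponents, fixed cutoff functions and the localization parameter $K$ introduced below. They never depend on $I$ or on the dyadic frequencies. Assumption~\ref{ass:main} is in force in Sections~\ref{sec:prelim}--\ref{sec:strichartz}.

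\section{Preliminaries}\label{sec:prelim}

\subsection{Regularization of the Coefficients}
The classes $\cB_M$ and $\cZ_M$ are invariant under translations and dilations of the variable. We may therefore rescale \eqref{eq:wave} by $(t,x)\mapsto(\lambda t,\lambda x)$, and it is enough to regularize at unit scale. Fix an even function $0\le\phi_0\in C_c^\infty(\R)$ with integral one, and set $f^\flat\coloneqq f*\phi_0$.

\begin{lemma}[Regularization]\label{lem:reg}
If $f\in\cZ_M$, then $f^\flat\in\cB_M$, each derivative of $f^\flat$ is $O(1)$, and
\[
\|f-f^\flat\|_1+\|(f^\flat)''\|_1+\|(f^\flat)'\|_2\lesssim1.
\]
\end{lemma}

\begin{proof}
The $\rL^1$-bounds follow from
\[
f^\flat-f=\int_0^\infty\phi_0(\delta)\Delta_\delta^2f\dd\delta,\qquad(f^\flat)''=\int_0^\infty\phi_0''(\delta)\Delta_\delta^2f\dd\delta.
\]
Thus $(f^\flat)'$ has limits at $\pm\infty$, which vanish because $f^\flat$ is bounded. Integration by parts gives $\|(f^\flat)'\|_2^2\le M\|(f^\flat)''\|_1$.
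\end{proof}

By the chain rule, any smooth function $G$ of finitely many such regularizations satisfies
\begin{equation}\label{eq:chain}
\|G'\|_{\rL^2\cap\rL^\infty}+\|G''\|_{\rL^1\cap\rL^\infty}\lesssim1.
\end{equation}

\subsection{Functional Calculus}
Let $a,\rho\in\cB_M$ and put $X\coloneqq a\partial_x$. The operator $L=-\rho^{-1}\partial_xX$, with domain $\{f\in\rH^1(\R):Xf\in\rH^1(\R)\}$, is self-adjoint, nonnegative and injective on $\rL^2(\R,\rho\dd x)$. The next two statements are of a known type (compare \cite{AMT,BP,FS}). We include proofs of the versions we need.

\begin{lemma}[Kernel Bounds]\label{lem:kernel}
Let $\phi\in C_c^\infty(\R)$ be supported in a fixed bounded interval. Then the kernel $k$ of $\phi(L)$ with respect to $\rho(y)\dd y$ satisfies
\[
|k(x,y)|+|\partial_xk(x,y)|+|\partial_yk(x,y)|\lesssim\|\phi\|_{C^5}(1+|x-y|)^{-3}.
\]
Consequently, for $\lambda>0$ and $1\le r\le r_1\le\infty$,
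\begin{equation}\label{eq:bernstein}
\|\phi(L/\lambda^2)\|_{\rL^r\to\rL^{r_1}}+\lambda^{-1}\|X\phi(L/\lambda^2)\|_{\rL^r\to\rL^{r_1}}\lesssim_\phi\lambda^{\frac1r-\frac1{r_1}}.
\end{equation}
\end{lemma}

\begin{proof}
With $\Phi(\xi)=\phi(\xi^2)$ we have $\phi(L)=\frac1{2\pi}\int\widehat\Phi(s)\cos(s\sqrt L)\dd s$. The operators $\cos(s\sqrt L)$ are contractions and propagate supports with speed at most $M$ (see e.g.\ \cite{Sik}). Hence, for $I_n=[n,n+1]$, both $\phi(L)$ and $L\phi(L)$ map $\rL^2(I_m)$ to $\rL^2(I_n)$ with norm $\lesssim\|\phi\|_{C^5}(1+|n-m|)^{-3}$. Integrating $(Xf)'=-\rho Lf$ and $f'=Xf/a$ gives
\[
\sup_{I_n}(|f|+|Xf|)\lesssim\|f\|_{\rL^2(I_n)}+\|Lf\|_{\rL^2(I_n)}.
\]
So $\phi(L)$ and $X\phi(L)$ obey the same bound from $\rL^2(I_m)$ to $\rL^\infty(I_n)$. By duality, $\phi(L)$ obeys it from $\rL^1(I_m)$ to $\rL^2(I_n)$. Now write $\phi(L)=\phi(L)\tilde\phi(L)$, with a fixed cutoff $\tilde\phi$ equal to $1$ on the support of $\phi$, and compose. This bounds $k$ and $\partial_xk$, and $\partial_yk$ follows by taking adjoints. Dilation and Young's inequality give \eqref{eq:bernstein}.
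\end{proof}

The operators $L_1,\dots,L_d$ act in different variables. They are commuting self-adjoint operators on $\rL^2$, and we use the joint spectral calculus of $\sqrL\coloneqq(\sqrt{L_1},\dots,\sqrt{L_d})$. Note that $\sum_j\|\sqrt{L_j}f\|_2^2\simeq\|\nabla f\|_2^2$, with common domain $\rH^1$.

\subsection{Littlewood--Paley-type Estimates}
Fix a real $\psi\in C_c^\infty((\frac12,2))$ such that $\sum_{\lambda\in2^\Z}\psi(\xi/\lambda)^2=1$ for $\xi>0$. For $\bl=(\lambda_1,\dots,\lambda_d)\in(2^\Z)^d$, set
\[
\Psi_\bl\coloneqq\prod_{j=1}^d\psi(\sqrt{L_j}/\lambda_j),\qquad|\bl|\coloneqq\max_j\lambda_j.
\]
By the spectral theorem, $\sum_\bl\Psi_\bl^2=\mathrm{Id}$ on $\rL^2$ and
\begin{equation}\label{eq:LP2}
\sum_\bl\|\Psi_\bl f\|_2^2\simeq\|f\|_2^2,\qquad\sum_\bl|\bl|^2\|\Psi_\bl f\|_2^2\simeq\|\nabla f\|_2^2.
\end{equation}

\begin{proposition}[Comparison with Classical Sobolev Norms]\label{prop:LP}
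Let $2\le q<\infty$, $0<s<1$ and $f\in\rL^2$. Then
\[
\||D|^sf\|_q^2\lesssim\sum_\bl|\bl|^{2s}\|\Psi_\bl f\|_q^2,\qquad\sum_\bl|\bl|^{2s}\|\Psi_\bl f\|_{q'}^2\lesssim\||D|^sf\|_{q'}^2.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kernel} and dilation, finite sums $\sum_\lambda\pm\psi(\sqrt{L_j}/\lambda)$ are Calder\'on--Zygmund operators in $x_j$, uniformly in the signs. Their products over $j$ are therefore uniformly bounded on $\rL^{q'}(\R^d)$. Khintchine's inequality in each of the $d$ parameters, followed by Minkowski's inequality, gives the first of the estimates
\begin{equation}\label{eq:square}
\sum_\bl\|\Psi_\bl f\|_{q'}^2\lesssim\|f\|_{q'}^2,\qquad\Big\|\sum_\bl\Psi_\bl f_\bl\Big\|_q^2\lesssim\sum_\bl\|f_\bl\|_q^2.
\end{equation}
The second is its dual. Let $S_\mu$, $\mu\in2^\Z$, be the classical Littlewood--Paley projections.

For $\nu\in2^\Z$, put $f_\nu=\sum_{|\bl|=\nu}\Psi_\bl^2f$ and $c_\nu^2=\sum_{|\bl|=\nu}\|\Psi_\bl f\|_q^2$. Then $\|f_\nu\|_q\lesssim c_\nu$ by \eqref{eq:square}, and $\|\nabla f_\nu\|_q\lesssim\nu c_\nu$ by \eqref{eq:bernstein}. Hence
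\[
\mu^s\|S_\mu f\|_q\lesssim\sum_\nu\min\{(\mu/\nu)^s,(\nu/\mu)^{1-s}\}\,\nu^sc_\nu.
\]
Schur's test and the classical bound $\||D|^sf\|_q^2\lesssim\sum_\mu\mu^{2s}\|S_\mu f\|_q^2$ prove the first claim.

For the second claim, put $[f]_\nu^2=\sum_{|\bl|=\nu}\|\Psi_\bl f\|_{q'}^2$, and take a real $\phi\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac14,4]$. Writing $\phi(\sigma)=\sigma\phi_1(\sigma)$ and integrating by parts, we have
\[
\langle\phi(L_j/\nu^2)f,v\rangle=\nu^{-2}\langle\rho_j^{-1}\partial_{x_j}f,\,a_j\partial_{x_j}\phi_1(L_j/\nu^2)v\rangle\qquad(f\in\rH^1).
\]
So \eqref{eq:square} and \eqref{eq:bernstein} give
\[
[f]_\nu\lesssim\sum_j\|\phi(L_j/\nu^2)f\|_{q'}\lesssim\nu^{-1}\|\nabla f\|_{q'},
\]
in addition to $[f]_\nu\lesssim\|f\|_{q'}$. Applying these bounds to $S_\mu f$ yields
\[
\nu^s[f]_\nu\lesssim\sum_\mu\min\{(\nu/\mu)^s,(\mu/\nu)^{1-s}\}\,\mu^s\|S_\mu f\|_{q'}.
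\]
We conclude by Schur's test and the classical bound $\sum_\mu\mu^{2s}\|S_\mu f\|_{q'}^2\lesssim\||D|^sf\|_{q'}^2$.
\end{proof}

\section{Parametrix Construction and Weak Solutions}\label{sec:parametrix}

In the spectral representation of $\sqrL$, equation \eqref{eq:wave} becomes
\begin{equation}\label{eq:ode}
v''+\Lambda(t,\xi)v=f,\qquad\Lambda(t,\xi)\coloneqq\sum_jb_j(t)\xi_j^2.
\end{equation}
For $|\xi|\simeq1$, define
\[
\Omega(t,\xi)\coloneqq\Big(\sum_jb_j^\flat(t)\xi_j^2\Big)^{1/2},\qquad e_\pm(t,\xi)\coloneqq\Omega(t,\xi)^{-1/2}\exp\Big(\pm\ii\int_0^t\Omega(\tau,\xi)\dd\tau\Big).
\]
Differentiation in $t$ shows that $e_\pm''+(\Lambda+R)e_\pm=0$, where
\[
R\coloneqq\Omega^2-\Lambda-\Omega^{1/2}(\Omega^{-1/2})''.
\]
By Lemma~\ref{lem:reg}, there is a function $m$ such that
\begin{equation}\label{eq:R}
\sup_{|\xi|\simeq1}|R(t,\xi)|\le m(t),\qquad\|m\|_1\lesssim1.
\end{equation}
Moreover, $|e_\pm|+|e_\pm'|\lesssim1$ and $e_+'e_--e_+e_-'=2\ii$. So every solution of \eqref{eq:ode} satisfies
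\begin{equation}\label{eq:voc}
v(t)=\sum_\pm\Big(c_\pm e_\pm(t)\pm\frac1{2\ii}\int_s^te_\pm(t)\overline{e_\pm(\tau)}\,(f+Rv)(\tau)\dd\tau\Big),
\end{equation}
where $|c_\pm|\lesssim|v(s)|+|v'(s)|$.

\begin{proposition}[Existence, Uniqueness and Energy Estimate]\label{prop:energy}
For $g\in\rH^1$, $h\in\rL^2$ and $F\in\rL^1_\loc(\R;\rL^2)$, problem \eqref{eq:wave} has a unique weak solution. If $F=0$, then $\|\nabla_{t,x}u(t)\|_2\lesssim\|\nabla_{t,x}u(s)\|_2$ for all $s,t\in\R$.
\end{proposition}

\begin{proof}
Apply Gr\"onwall's inequality to \eqref{eq:voc}, using \eqref{eq:R}, and then differentiate \eqref{eq:voc} to bound $v'$. For $|\xi|=1$ this gives
\[
|\xi||v(t)|+|v'(t)|\lesssim|\xi||v(s)|+|v'(s)|+\Big|\int_s^t|f(\tau)|\dd\tau\Big|.
\]
By dilation, the same holds for all $\xi\ne0$. Now represent $\sqrL$ as a multiplication operator and solve \eqref{eq:ode} pointwise. The last estimate, the bound $|v(t)|\le|v(0)|+|\int_0^t|v'||$ and dominated convergence show that the result is a weak solution with the stated energy bound. If $u$ is any weak solution, then $\Psi_\bl u$ solves a linear ordinary differential equation in a spectral subspace on which $P(t)$ is uniformly bounded. So each $\Psi_\bl u$ is determined by the data, and hence so is $u$.
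\end{proof}

\begin{definition}[Localized Solutions]
For $K\ge2$, let $\rL^2_{\bl,K}$ be the spectral subspace of $\sqrL$ for the set $\prod_j[\lambda_j/K,K\lambda_j]$. A \emph{$(\bl,K)$-localized solution} on a compact interval $I$ is a function $u\in W^{2,1}(I;\rL^2_{\bl,K})$. Its \emph{source} is $F\coloneqq(\partial_t^2+P)u$. We put
\[
E(u;s)\coloneqq\|u(s)\|_2+\|\partial_tu(s)\|_2,\qquad E(u)\coloneqq\sup_{s\in I}E(u;s).
\]
\end{definition}

By \eqref{eq:bernstein}, the $\Lpq$-norm of a localized solution is finite for $q\ge2$. The next lemma allows us to leave $E(u)$ on the right-hand side of our estimates.

\begin{lemma}[Removal of the Energy]\label{lem:remove}
Let $|\bl|=1$. Suppose that all $(\bl,K)$-localized solutions satisfy
\begin{equation}\label{eq:weakform}
\|u\|_\Lpq\lesssim E(u)+\|F\|_\Ldual
\end{equation}
for all strict pairs $(p,q)$ and $(\tilde p,\tilde q)$. Then they also satisfy
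\begin{equation}\label{eq:strongform}
\|u\|_\Lpq+E(u)\lesssim E(u;s)+\|F\|_\Ldual\qquad(s\in I).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t_0\in I$. Let $v$ be the localized solution with source zero and data $(v,\partial_tv)=(\partial_tu,-u)$ at $t_0$. Proposition~\ref{prop:energy} and \eqref{eq:weakform} give $E(v)+\|v\|_{\rL^{\tilde p}\rL^{\tilde q}}\lesssim E(u;t_0)$. We integrate
\begin{equation}\label{eq:green}
\frac{\mathrm d}{\mathrm dt}\big(\langle\partial_tu,v\rangle-\langle u,\partial_tv\rangle\big)=\langle F,v\rangle
\end{equation}
from $s$ to $t_0$ and obtain $E(u;t_0)^2\lesssim(E(u;s)+\|F\|_\Ldual)E(u;t_0)$. This bounds $E(u)$, and \eqref{eq:weakform} then bounds $\|u\|_\Lpq$.
\end{proof}

\section{Local Smoothing}\label{sec:smoothing}

\begin{theorem}[Local Smoothing Estimate]\label{thm:smoothing}
Let $2\le j\le d$ and $1\le p,q\le\infty$. Every $(\bl,K)$-localized solution $u$ with source $F$ satisfies
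\[
\lambda_j\|u\|^2_{\rL^\infty_{x_j}\rL^2}\lesssim\cN\coloneqq\sup_{t\in I}\|u(t)\|_2\|\partial_tu(t)\|_2+\|u\|_\Lpq\|F\|_{\rL^{p'}\rL^{q'}}.
\]
\end{theorem}

\begin{proof}
Both sides scale in the same way under dilations of $(t,x)$, so we may assume $\lambda_j=1$. Write $x,a,\rho,L$ for $x_j,a_j,\rho_j,L_j$, put $X=a\partial_x$, and let $\hat x$ denote the other spatial variables. Let $[\cdot,\cdot]$ be the scalar product of $\rL^2(\R^{d-1},\prod_{k\ne j}\rho_k\dd\hat x)$. Let $\cH$ be $\rL^2(I\times\R^{d-1})$ with the scalar product
\[
(v,w)\coloneqq\int_Ib_j(t)[v(t),w(t)]\dd t.
\]
We regard $u$ as an $\cH$-valued function of $x\in\R$. Its spectral support with respect to $L$ lies in $[K^{-2},K^2]$. In particular $u$, $Xu$, $Lu$ and $XLu$ belong to $\rH^1(\R;\cH)$. Fix a real $\chi\in C_c^\infty(\R)$ equal to $1$ on $[K^{-2},K^2]$.

\medskip\noindent\textbf{Step 1: Moving $L$ across the scalar product.}
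Let $A$ be $\phi_1(L)$ or $X\phi_1(L)$, and let $B=\phi_2(L)$, with $\phi_1,\phi_2$ as in Lemma~\ref{lem:kernel}. Define
\[
r_{A,B}(x)\coloneqq\big(ALu(x),Bu(x)\big)-\big(Au(x),BLu(x)\big).
\]
We insert $b_jLu=F-\partial_t^2u-\sum_{k\ne j}b_kL_ku$ in both terms. The operators $L_k$ with $k\neq j$ commute with $A$ and $B$ and are symmetric for $[\cdot,\cdot]$, so their contributions cancel. The terms with $\partial_t^2u$ form a total derivative. Thus
\[
r_{A,B}(x)=\int_I\big([AF,Bu]-[Au,BF]\big)\dd t-\Big([A\partial_tu,Bu]-[Au,B\partial_tu]\Big)\Big|_{t=\min I}^{t=\max I}.
\]
By Lemma~\ref{lem:kernel}, for every $r\in[1,\infty]$ the operators $A$ and $B$ map $\rL^r(\R^d)$ to $\rL^r(\R^d)\cap\rL^\infty_x\rL^r_{\hat x}$. H\"older's inequality therefore gives
\begin{equation}\label{eq:rAB}
\|r_{A,B}\|_{\rL^1(\R)}+\|r_{A,B}\|_{\rL^\infty(\R)}\lesssim\|\phi_1\|_{C^5}\|\phi_2\|_{C^5}\,\cN.
\end{equation}

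\medskip\noindent\textbf{Step 2: Pointwise consequences of the spectral localization.}
We claim that for fixed real $\phi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:transfer}
\|\phi(L)u(x)\|_\cH^2=\big(\phi(L)^2u(x),u(x)\big)+O(\cN)\qquad\text{uniformly in }x.
\end{equation}
Indeed, with $A=\ee^{-\ii(\tau-\sigma)L}\phi(L)$ and $B=\ee^{\ii\sigma L}\chi(L)$, we have
\[
\frac{\mathrm d}{\mathrm d\sigma}\big(Au(x),Bu(x)\big)=\ii\,r_{A,B}(x).
\]
Integrating over $\sigma$ from $0$ to $\tau$ and using \eqref{eq:rAB}, we get
\[
\big(\phi(L)u(x),\ee^{\ii\tau L}u(x)\big)=\big(\ee^{-\ii\tau L}\phi(L)u(x),u(x)\big)+O\big((1+|\tau|)^{11}\cN\big).
\]
Integration against $\frac1{2\pi}\overline{\widehat\phi(\tau)}\dd\tau$ proves \eqref{eq:transfer}.

Consider the following real, locally absolutely continuous functions of $x$:
\[
\begin{gathered}
U=\|u\|_\cH^2,\qquad V=\re(u,Xu),\qquad W=\|Xu\|_\cH^2,\\
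U_1=\re(Lu,u),\qquad V_1=\re(Lu,Xu).
\end{gathered}
\]
We apply \eqref{eq:transfer} to functions $\phi(\sigma)$ which agree on $[K^{-2},K^2]$ with $(\sigma-\frac12K^{-2})^{1/2}$, with $(2K^4-\sigma^2)^{1/2}$ and with $\sigma$. Since the left-hand side of \eqref{eq:transfer} is nonnegative, we obtain
\begin{equation}\label{eq:coercive}
U_1\ge\tfrac12K^{-2}U-C\cN,\qquad\|Lu\|_\cH^2\le\re(L^2u,u)+C\cN\le2K^4U+2C\cN.
\end{equation}

\medskip\noindent\textbf{Step 3: The sidewise energy.}
From $u'=Xu/a$ and $(Xu)'=-\rho Lu$ we compute
\[
U'=\frac{2V}a,\qquad V'=\frac Wa-\rho U_1,\qquad W'=-2\rho V_1,\qquad U_1'=\frac{2V_1+r}a.
\]
Here $r=\re r_{X\chi(L),\chi(L)}$, so that $\|r\|_1\lesssim\cN$ by \eqref{eq:rAB}. Put
\[
\kappa\coloneqq(a^\flat\rho^\flat)^{1/2},\qquad\gamma\coloneqq\kappa'/\rho^\flat,\qquad e\coloneqq\kappa U_1+\kappa^{-1}W+\gamma V+\kappa\gamma^2U.
\]
Using $\kappa'=\gamma\rho^\flat$ and $\kappa^2=a^\flat\rho^\flat$, we find
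\begin{align*}
e'={}&\gamma(\rho^\flat-\rho)U_1+\gamma\Big(\frac1a-\frac1{a^\flat}\Big)W+2\Big(\kappa\Big(\frac1a-\frac1{a^\flat}\Big)+\frac{\rho^\flat-\rho}\kappa\Big)V_1\\
&+\Big(\gamma'+\frac{2\kappa\gamma^2}a\Big)V+(\kappa\gamma^2)'U+\frac\kappa a\,r.
\end{align*}
By Lemma~\ref{lem:reg} and \eqref{eq:chain}, the coefficients of $U_1,W,V_1,V,U$ are bounded in absolute value by a function $m$ with $\|m\|_1\lesssim1$.

Since $|\gamma V|\le\frac12\kappa^{-1}W+\frac12\kappa\gamma^2U$, we have $e\ge\kappa U_1+\frac12\kappa^{-1}W$. By \eqref{eq:coercive} and the Cauchy--Schwarz inequality, for a large constant $C_1$ the function $\tilde e\coloneqq e+C_1\cN$ satisfies
\[
U+W+|U_1|+|V|+|V_1|\lesssim U+W+\cN\lesssim\tilde e.
\]
Therefore $|\tilde e'|\lesssim m\tilde e+|r|$. As $e\in\rL^1(\R)$, there is a sequence $x_n\to-\infty$ with $\tilde e(x_n)\to C_1\cN$. Gr\"onwall's inequality gives $\sup\tilde e\lesssim\cN$, and hence $\sup U\lesssim\cN$.
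\end{proof}

\section{Global Strichartz Estimates}\label{sec:strichartz}

\subsection{The Model Equation}
By the \emph{model equation} we mean \eqref{eq:wave} with $a_j=\rho_j=1$ for $j\ge2$. The coefficients $a_1,\rho_1$ and $b_1,\dots,b_d$ are unchanged. We use the following result.

\begin{theorem}[{\cite[Theorem~1.2]{KT}}]\label{thm:KT}
Let $U(t)$, $t\in\R$, be uniformly bounded operators on the $\rL^2$-space of a measure space, and suppose that
\[
\|U(t)U(s)^*\|_{\rL^1\to\rL^\infty}\lesssim(1+|t-s|)^{-\frac{d-1}2}.
\]
Then, for all strict pairs $(p,q)$ and $(\tilde p,\tilde q)$,
\[
\|U(t)f\|_\Lpq\lesssim\|f\|_2,\qquad\Big\|\int_{s<t}U(t)U(s)^*F(s)\dd s\Big\|_\Lpq\lesssim\|F\|_\Ldual.
\]
\end{theorem}

The decay comes from the next estimate, which is proved in Section~\ref{sec:osc}. For measurable functions $\beta_1,\dots,\beta_d\colon[0,1]\to[M^{-1},M]$, set
\begin{equation}\label{eq:phase}
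\varphi(\xi)\coloneqq\int_0^1\Big(\sum_j\beta_j(\theta)\xi_j^2\Big)^{1/2}\dd\theta.
\end{equation}

\begin{theorem}[Oscillatory Integral Estimate]\label{thm:osc}
Let $A\in C_c^\infty(\R^d)$ be supported in a fixed compact subset of $\R^d\setminus\{0\}$. For $\mu>0$, $\tau\ne0$ and $x'\in\R^{d-1}$,
\[
\Big|\int_{\R^{d-1}}\ee^{\ii(x'\cdot\xi'+\tau\varphi(\mu,\xi'))}A(\mu,\xi')\dd\xi'\Big|\le C\mu^{-1}|\tau|^{-\frac{d-1}2}.
\]
The constant depends only on $d$, $M$, the compact set and bounds for finitely many derivatives of $A$.
\end{theorem}

\begin{proposition}[Estimates for the Model Equation]\label{prop:model}
Let $|\bl|=1$, and let $(p,q)$ and $(\tilde p,\tilde q)$ be strict.
\begin{enumerate}[label=(\alph*)]
\item All $(\bl,K)$-localized solutions of the model equation satisfy \eqref{eq:strongform}.
\item If $w$ is such a solution with source $F+\sum_{j\ge2}G_j$, where $F,G_j\in\rL^1(I;\rL^2_{\bl,K})$, then
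\[
\|w\|_\Lpq\lesssim E(w;\min I)+\|F\|_\Ldual+\sum_{j\ge2}\lambda_j^{-1/2}\|G_j\|_{\rL^1_{x_j}\rL^2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a real $\chi\in C_c^\infty((\frac1{2K},2K))$ equal to $1$ on $[K^{-1},K]$. Choose also a real radial $\chi_0\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ for $K^{-1}\le|\xi|\le K\sqrt d$.

(a) Put $Q_1=\chi(\sqrt{L_1}/\lambda_1)$ and
\[
U_\pm(t)\coloneqq Q_1\,(\chi_0e_\pm(t,\cdot))(\sqrL).
\]
These operators are uniformly bounded on $\rL^2$. For $j\ge2$ we have $\sqrt{L_j}=|D_{x_j}|$, and the symbols are even in each variable. Hence $U_\pm(t)U_\pm(s)^*$ is convolution in $x'=(x_2,\dots,x_d)$ with the operator-valued kernel $Q_1k(\sqrt{L_1},x')Q_1$, where
\[
k(\mu,x')=\frac1{(2\pi)^{d-1}}\int\ee^{\ii(x'\cdot\xi'\pm(t-s)\varphi(\xi))}\frac{\chi_0(\xi)^2}{\Omega(t,\xi)^{1/2}\Omega(s,\xi)^{1/2}}\dd\xi',\qquad\xi=(\mu,\xi'),
\]
and $\varphi$ is given by \eqref{eq:phase} with $\beta_j(\theta)=b_j^\flat(s+\theta(t-s))$. By \eqref{eq:bernstein}, $Q_1$ has norm $O(\lambda_1^{1/2})$ from $\rL^1(\R)$ to $\rL^2(\R)$ and from $\rL^2(\R)$ to $\rL^\infty(\R)$. The spectral theorem, the trivial bound $|k|\lesssim1$ and Theorem~\ref{thm:osc} thus give
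\[
\|U_\pm(t)U_\pm(s)^*\|_{\rL^1\to\rL^\infty}\lesssim\lambda_1\sup_{\mu\simeq\lambda_1,\,x'}|k(\mu,x')|\lesssim(1+|t-s|)^{-\frac{d-1}2}.
\]
So Theorem~\ref{thm:KT} applies. By \eqref{eq:voc} with $s=\min I$, a localized solution satisfies
\[
u(t)=\sum_\pm\Big(U_\pm(t)c_\pm\pm\frac1{2\ii}\int_s^tU_\pm(t)U_\pm(\tau)^*\big(F(\tau)+R(\tau,\sqrL)u(\tau)\big)\dd\tau\Big)
\]
with $\|c_\pm\|_2\lesssim E(u)$. Also $\|R(\cdot,\sqrL)u\|_{\rL^1\rL^2}\lesssim E(u)$ by \eqref{eq:R}. This proves \eqref{eq:weakform}, and Lemma~\ref{lem:remove} gives \eqref{eq:strongform}.

(b) By linearity and (a), we may assume that the data at $\min I$ vanish and that the source is a single $G_j$. Let $H\in C_c^\infty(I\times\R^d)$ and $Q=\prod_k\chi(\sqrt{L_k}/\lambda_k)$. Let $z$ be the $(\bl,2K)$-localized solution with source $QH$ and vanishing data at $\max I$. Since $Q$ is bounded on $\rL^{q'}$, part (a) with $(\tilde p,\tilde q)=(p,q)$ gives
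\[
E(z)+\|z\|_\Lpq\lesssim\|H\|_{\rL^{p'}\rL^{q'}}.
\]
Theorem~\ref{thm:smoothing} then gives $\lambda_j^{1/2}\|z\|_{\rL^\infty_{x_j}\rL^2}\lesssim\|H\|_{\rL^{p'}\rL^{q'}}$. As $Qw=w$, integration by parts in time yields
\[
\Big|\int_I\langle w,H\rangle\dd t\Big|=\Big|\int_I\langle G_j,z\rangle\dd t\Big|\lesssim\lambda_j^{-1/2}\|G_j\|_{\rL^1_{x_j}\rL^2}\|H\|_{\rL^{p'}\rL^{q'}}.
\]
The claim follows by duality.
\end{proof}

\subsection{Reduction to the Model Equation}
The next lemma is one-dimensional.

\begin{lemma}[Approximate Intertwining]\label{lem:intertwine}
Let $a,\rho\in\cZ_M$, $L=-\rho^{-1}\partial_xa\partial_x$ and $\lambda>0$. There are $K=K(M)\geq 2$ and integral operators $T,\cR$, bounded on $\rL^2(\R)$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $Tf$ and $\cR f$ have Fourier support in $\{\lambda/K\le|\xi|\le K\lambda\}$.
\item $\|T\|_{\rL^r\to\rL^r}\lesssim1$ for $1\le r\le\infty$, and the kernel of $\cR$ has norm $O(\lambda)$ in $\rL^1(\R^2)$.
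\item If $f\in\rL^2(\R)$ has spectral support in $[\lambda/2,2\lambda]$ with respect to $\sqrt L$, then
\[
TLf=-(Tf)''+\cR f,\qquad\|f\|_q\lesssim\|Tf\|_q\quad(2\le q<\infty).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By dilation we may take $\lambda=1$. We use the bi-Lipschitz coordinate $y=\int_0^x(\rho^\flat/a^\flat)^{1/2}$ and identify functions of $x$ with functions of $y$. This changes $\rL^r$-norms by bounded factors only. Put $\theta=(a^\flat\rho^\flat)^{1/4}$ and $X=a\partial_x$. For $f$ in the domain of $L$,
\[
\partial_yf=\theta^{-2}\frac{a^\flat}aXf,\qquad\partial_yXf=-\theta^2\frac\rho{\rho^\flat}Lf.
\]
With $Zf\coloneqq\theta_yf+\theta^{-1}Xf$, it follows that
\begin{equation}\label{eq:system}
\partial_y(\theta f)=Zf+R_1f,\qquad\partial_yZf=-\theta Lf+R_0f,
\end{equation}
where
\[
R_1f=\theta^{-1}\Big(\frac{a^\flat}a-1\Big)Xf,\qquad R_0f=\theta_{yy}f+\frac{\theta_y}{\theta^2}\Big(\frac{a^\flat}a-1\Big)Xf+\theta\Big(1-\frac\rho{\rho^\flat}\Big)Lf.
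\]
By Lemma~\ref{lem:reg} and \eqref{eq:chain},
\begin{equation}\label{eq:R01}
|R_0f|+|R_1f|\le m\,(|f|+|Xf|+|Lf|),\qquad\|m\|_{\rL^1\cap\rL^\infty}\lesssim1.
\end{equation}
Take $\phi\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac14,4]$, and an even $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For a large constant $K_0$, set $K=2K_0$ and
\[
\Pi\coloneqq\chi(D_y/K_0)-\chi(K_0D_y),\qquad T\coloneqq\Pi\,\theta\,\phi(L),\qquad\cR\coloneqq\Pi(R_0+\partial_yR_1)\phi(L).
\]
The outputs of $T$ and $\cR$ are regarded as functions of $y$. Then (a) is clear. Both $\Pi$ and $\Pi\partial_y$ are convolutions with integrable functions, so (b) and the $\rL^2$-bounds follow from Lemma~\ref{lem:kernel} and \eqref{eq:R01}. The identity in (c) follows from \eqref{eq:system}.

For the lower bound, let $f$ be as in (c) and put $f_1=L^{-1}f$. By \eqref{eq:bernstein}, the $\rL^q$-norms of $Xf$, $f_1$ and $Xf_1$ are $O(\|f\|_q)$. In the following two estimates the constants are independent of $K_0$ and $q$. First,
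\[
\|(1-\chi(D_y/K_0))\theta f\|_q\lesssim K_0^{-1}\|\partial_y(\theta f)\|_q\lesssim K_0^{-1}\|f\|_q.
\]
Second, $\theta f=-\partial_yZf_1+R_0f_1$ by \eqref{eq:system}, and $\|R_0f_1\|_1\lesssim\|m\|_{q'}\|f\|_q$. Young's inequality gives
\[
\|\chi(K_0D_y)\theta f\|_q\lesssim K_0^{-1}\|Zf_1\|_q+K_0^{-1/q'}\|R_0f_1\|_1\lesssim K_0^{-1/2}\|f\|_q.
\]
Thus $\|\theta f-Tf\|_q\le\frac12\|\theta f\|_q$ if $K_0=K_0(M)$ is large enough.
\end{proof}

\begin{proposition}[Estimates for Dyadic Frequencies]\label{prop:dyadic}
Let $(p,q,\alpha)$ and $(\tilde p,\tilde q,\tilde\alpha)$ be strict, and let $s\in I$. Every $(\bl,2)$-localized solution $u$ with source $F$ satisfies
\begin{equation}\label{eq:dyadic}
\begin{split}
&|\bl|^{1-\alpha}\|u\|_\Lpq+|\bl|\|u\|_{\rL^\infty\rL^2}+\|\partial_tu\|_{\rL^\infty\rL^2}\\
&\qquad\lesssim|\bl|\|u(s)\|_2+\|\partial_tu(s)\|_2+|\bl|^{\tilde\alpha}\|F\|_\Ldual.
\end{split}
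\end{equation}
\end{proposition}

\begin{proof}
By dilation and the scaling relation in \eqref{eq:admissible}, we may assume $|\bl|=1$. For $j\ge2$, let $T_j$ and $\cR_j$ be the operators of Lemma~\ref{lem:intertwine} for $L_j$ and $\lambda_j$, acting in the $j$th variable. Put $w=T_2\cdots T_du$. Applying the lower bound of the lemma in one variable at a time, we get $\|u\|_\Lpq\lesssim\|w\|_\Lpq$. Moreover, $w$ is a $(\bl,K)$-localized solution of the model equation, with source
\[
T_2\cdots T_dF+\sum_{j\ge2}G_j,\qquad G_j=-b_j\cR_j\prod_{k\ne1,j}T_k\,u.
\]
By part (b) of the lemma and Minkowski's inequality, $\|G_j\|_{\rL^1_{x_j}\rL^2}\lesssim\lambda_j\|u\|_{\rL^\infty_{x_j}\rL^2}$. Proposition~\ref{prop:model}~(b) and Theorem~\ref{thm:smoothing} now yield
\begin{align*}
\|u\|_\Lpq&\lesssim E(u)+\|F\|_\Ldual+\sum_{j\ge2}\lambda_j^{1/2}\|u\|_{\rL^\infty_{x_j}\rL^2}\\
&\lesssim E(u)+\|F\|_\Ldual+\|u\|_{\rL^{\tilde p}\rL^{\tilde q}}^{1/2}\|F\|_\Ldual^{1/2}.
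\end{align*}
Take first $(p,q)=(\tilde p,\tilde q)$. Since $\|u\|_{\rL^{\tilde p}\rL^{\tilde q}}$ is finite, it can be absorbed, which gives \eqref{eq:weakform} for this pair. Inserting the result in the last display gives \eqref{eq:weakform} for every strict pair. Lemma~\ref{lem:remove} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Existence and uniqueness were shown in Proposition~\ref{prop:energy}.

Suppose first that both triples are strict. Then
\begin{equation}\label{eq:alpha}
\alpha=\frac{d+1}2\Big(\frac12-\frac1q\Big)=\frac{d+1}{(d-1)p}\in[0,1).
\end{equation}
The upper bound follows from $q<\infty$ if $d\le3$, and from $p\ge2$ if $d\ge4$. Also, $\alpha=0$ only if $q=2$. The same holds for $\tilde\alpha$.

Let $I\ni0$ be a compact interval. Each $\Psi_\bl u$ is a $(\bl,2)$-localized solution on $I$ with source $\Psi_\bl F$. We apply \eqref{eq:dyadic} with $s=0$, take squares and sum over $\bl$. Since $p\ge2\ge\tilde p'$, Minkowski's inequality and Proposition~\ref{prop:LP} give
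\begin{gather*}
\||D|^{1-\alpha}u\|_\Lpq^2\lesssim\sum_\bl|\bl|^{2-2\alpha}\|\Psi_\bl u\|_\Lpq^2,\\
\sum_\bl|\bl|^{2\tilde\alpha}\|\Psi_\bl F\|_\Ldual^2\lesssim\||D|^{\tilde\alpha}F\|_\Ldual^2.
\end{gather*}
If $q=2$ or $\tilde q=2$, we use \eqref{eq:LP2} instead. The energy and the initial data are also summed by \eqref{eq:LP2}. This proves \eqref{eq:main} on $I$ with a constant independent of $I$, and hence on $\R$.

For a general admissible triple, there is a strict triple $(p,q_0,\alpha_0)$ with the same $p$, with $q_0\le q$ and with $\alpha-\alpha_0=d(\frac1{q_0}-\frac1q)$. Define $(\tilde p,\tilde q_0,\tilde\alpha_0)$ in the same way. The classical Sobolev embedding gives
\[
\||D|^{1-\alpha}u\|_q\lesssim\||D|^{1-\alpha_0}u\|_{q_0},\qquad\||D|^{\tilde\alpha_0}F\|_{\tilde q_0'}\lesssim\||D|^{\tilde\alpha}F\|_{\tilde q'}.
\]
So the general case follows from the strict one.\qed

\section{Optimality of the Assumptions}\label{sec:sharp}

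The building block is a version of the construction in \cite{CDS}.

\begin{lemma}[Concentrated Solutions]\label{lem:block}
There is $c>0$ such that for all large $N$ there are real smooth functions $f_N,\phi_N$ on $\R$ with $\phi_N''+f_N\phi_N=0$ and the following properties.
\begin{enumerate}[label=(\alph*)]
\item $f_N=1$ outside $[-N,N]$, and $|f_N-1|+|f_N'|+|f_N''|\lesssim N^{-1/2}$.
\item $|\phi_N|+|\phi_N'|$ is $O(1)$ on $\R$ and $O(\ee^{-c\sqrt N})$ for $|x|\ge N$.
\item $\phi_N\to\cos$ in $C^1([-1,1])$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\ne\chi\in C_c^\infty((-1,1))$ be odd and nonnegative on $(0,1)$. Put
\[
\eta(x)=N^{-1/2}\int_0^x\chi(s/N)\cos^2s\dd s,\quad\phi_N=\ee^{-\eta}\cos x,\quad f_N=1-2\eta'\tan x+\eta''-(\eta')^2.
\]
The equation is verified by differentiation. Since $\eta'\tan x=N^{-1/2}\chi(x/N)\sin x\cos x$, the function $f_N$ is smooth and satisfies (a). The function $\eta$ is even and nonnegative, $\eta'=O(N^{-1/2})$, and $\eta\ge c\sqrt N$ for $|x|\ge N$. This gives (b) and (c).
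\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textbf{Step 1: The coefficient.}
By Lemma~\ref{lem:block}~(a),
\[
\|\Delta_\delta^2f_N\|_1+\|\Delta_\delta^2(1/f_N)\|_1\le C_0\sqrt N\min\{1,\delta^2\}.
\]
Let $N_k=4^{k^2}N_0$ for $k\ge1$, with $N_0$ large. Choose $\delta_k>0$ such that $\omega(\delta_k)/\delta_k\ge2^kC_0\sqrt{N_k}$. Place intervals $I_k$ with centres $z_k$ and radii $(N_k+1)\delta_k$ in $(0,\infty)$, from left to right, with gaps of length one. Define
\[
f(x)=f_{N_k}\Big(\frac{x-z_k}{\delta_k}\Big)\quad\text{on }I_k,\qquad f=1\quad\text{elsewhere}.
\]
Then $f\in C^\infty\cap\cB_2$. The $k$th piece contributes at most
\[
C_0\sqrt{N_k}\,\delta_k\min\{1,\delta^2/\delta_k^2\}\le2^{-k}\omega(\delta_k)\min\{1,\delta^2/\delta_k^2\}\le2^{-k}\omega(\delta)
\]
to the left-hand side of \eqref{eq:modulus}. So \eqref{eq:modulus} holds.

Suppose now that \eqref{eq:hom} holds for a strict triple. Its constant is unchanged by dilations and translations, provided that the initial time is moved accordingly. Given $k$, we may thus assume $I_k=[-N-1,N+1]$ and $f=f_N$ on $I_k$, where $N=N_k$.

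By \eqref{eq:alpha} we have $0<1-\alpha\le1$, so that $\|v(\cdot+\ell e_1)-v\|_q\lesssim\ell^{1-\alpha}\||D|^{1-\alpha}v\|_q$ for $\ell>0$. Choosing $\ell\simeq N$, we obtain
\begin{equation}\label{eq:poincare}
\|v\|_q\lesssim N\||D|^{1-\alpha}v\|_q\quad\text{for $v\in C_c^\infty(\R^d)$ supported in }\{|x_1|\lesssim N\}.
\end{equation}

\medskip\noindent\textbf{Step 2: Proof of (a).}
Let $\zeta_N$ be a cutoff supported in $I_k$, equal to $1$ on $[-N,N]$, with derivatives bounded uniformly in $N$. If $\rho_1=\rho_2=f$, put $\Phi=\zeta_N\phi_N$. If $a_1=a_2=1/f$, put $\Phi=\zeta_N\phi_N'$, and note that $-(f_N^{-1}\phi_N'')'=\phi_N'$. In both cases, Lemma~\ref{lem:block} gives
\[
\|(L_1-1)\Phi\|_2\lesssim\ee^{-c\sqrt N},\qquad\|\Phi\|_{\rH^1}\lesssim N^{1/2},\qquad\|\Phi\|_q\gtrsim1.
\]
Let $R^2=\ee^{c\sqrt N}$, fix $0\ne\zeta\in C_c^\infty(\R^{d-2})$, and set
\[
u(t,x)=\ee^{\ii\sqrt2\,t}\,\Phi(x_1)\Phi(x_2)\,\zeta(x_3/R,\dots,x_d/R).
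\]
The last factor is omitted if $d=2$. With $F=(\partial_t^2+P)u$, we have
\[
\|\nabla_{t,x}u(0)\|_2+\|F\|_{\rL^1([0,R^2];\rL^2)}\lesssim NR^{\frac{d-2}2}.
\]
Here $P$ is independent of $t$. So Duhamel's formula, \eqref{eq:hom} and \eqref{eq:poincare} yield
\[
R^{\frac2p+\frac{d-2}q}\lesssim\|u\|_{\rL^p([0,R^2];\rL^q)}\lesssim N^2R^{\frac{d-2}2}.
\]
For a strict triple this says $R^{\frac12-\frac1q}\lesssim N^2$. If $p<\infty$, then $q>2$, and we reach a contradiction as $k\to\infty$.

\medskip\noindent\textbf{Step 3: Proof of (b).}
Fix $\zeta\in C_c^\infty(\R^d)$ with $\widehat\zeta(e_1)=1$. Let $u$ be the solution of the homogeneous equation with
\[
u(-N)=\phi_N(-N)\zeta,\qquad\partial_tu(-N)=\phi_N'(-N)\zeta.
\]
It is smooth and compactly supported at each time, and $\widehat u(t,e_1)=\phi_N(t)$ for $|t|\le N$. For $|t|\le1$, the support of $u(t)$ lies in a ball of radius $O(N)$ about the origin. By H\"older's inequality and \eqref{eq:poincare},
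\[
1\lesssim|\widehat u(t,e_1)|\le\|u(t)\|_1\lesssim N^{d+1}\||D|^{1-\alpha}u(t)\|_q\qquad(|t|\le1).
\]
On the other hand, $\|\nabla_{t,x}u(-N)\|_2\lesssim\ee^{-c\sqrt N}$. Between the initial time and $-N$, the variation of $f$ is $O(\sum_{i<k}\sqrt{N_i})=o(\sqrt N)$. The classical energy changes at most by the factor $\exp\int|f'|/f$. So the initial data of $u$ satisfy
\[
\|\nabla g\|_2+\|h\|_2\lesssim\ee^{-c\sqrt N+o(\sqrt N)}.
\]
This contradicts \eqref{eq:hom} as $k\to\infty$.
\end{proof}

\begin{remark}
Suppose that $\omega(\delta)/\delta$ is unbounded as $\delta\to0$. Then we can take $\delta_k$ so small that $\delta_k\ee^{c\sqrt{N_k}}<1$ and that the intervals $I_k$ fit into $(0,1)$, accumulating only at $1$. The resulting $f$ is continuous and equals $1$ outside $[0,1]$. The same proof shows that \eqref{eq:hom} then fails already on the time interval $[0,1)$.
\end{remark}

\section{Oscillatory Integral Estimate}\label{sec:osc}

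It remains to prove Theorem~\ref{thm:osc}. We use stationary phase in the following uniform version (compare \cite[Chapter~VIII]{Ste}).

\begin{lemma}[Convex Phases]\label{lem:convex}
Let $B\subset\R^n$ be a closed ball and $G$ a real smooth function with $\nabla^2G\ge c>0$ on $B$. Let $\eta_0$ be the minimum point of $G$ on $B$. Then $|\nabla G(\eta)|\ge c|\eta-\eta_0|$ on $B$. If $A$ is smooth and supported in the interior of $B$, then for $\tau>0$,
\[
\Big|\int\ee^{\ii\tau G}A\dd\eta\Big|\lesssim\tau^{-n/2}.
\]
If $A(\eta_0)=0$ and $\nabla A(\eta_0)=0$, the bound improves to $\tau^{-n/2-1}$. The constants depend on $n$, $c$, the radius of $B$, and bounds for finitely many derivatives of $A$ and of $\nabla^2G$.
\end{lemma}

\begin{proof}
Since $\nabla G(\eta_0)\cdot(\eta-\eta_0)\ge0$ on $B$, convexity gives $\nabla G(\eta)\cdot(\eta-\eta_0)\ge c|\eta-\eta_0|^2$. Decompose $A$ smoothly into a piece with $|\eta-\eta_0|\lesssim\tau^{-1/2}$ and dyadic pieces with $|\eta-\eta_0|\simeq\ell\ge\tau^{-1/2}$. The first piece is estimated trivially. After rescaling and $N$ integrations by parts, a dyadic piece contributes $O(\ell^n(\tau\ell^2)^{-N})$. If $A$ vanishes to second order at $\eta_0$, each bound gains a factor $\ell^2$, with $\ell=\tau^{-1/2}$ for the first piece. Summation proves the claim.
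\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
We may assume $\tau>0$ and $\mu\lesssim1$. All derivatives of $\varphi$ are bounded on compact subsets of $\R^d\setminus\{0\}$, uniformly in the $\beta_j$.

\medskip\noindent\textbf{Step 1: Convexity.}
For the norm $n(\xi)=(\sum_j\beta_j\xi_j^2)^{1/2}$ with constant $\beta_j\in[M^{-1},M]$,
\[
\nabla^2n(\xi)v\cdot v=n(\xi)^{-1}\min_{s\in\R}n(v-s\xi)^2\gtrsim|\xi|^{-1}\operatorname{dist}(v,\R\xi)^2.
\]
If $v_k=0$, then $\operatorname{dist}(v,\R\xi)\ge|v||\xi_k|/|\xi|$. Averaging over $\theta$ in \eqref{eq:phase} gives
\begin{equation}\label{eq:hessian}
\nabla^2\varphi(\xi)v\cdot v\gtrsim\xi_k^2|\xi|^{-3}|v|^2\qquad\text{whenever }v_k=0.
\end{equation}
Let $\mu_0>0$ be a small constant. If $\mu\ge\mu_0$, the theorem follows from \eqref{eq:hessian} with $k=1$ and Lemma~\ref{lem:convex} with $n=d-1$. From now on let $\mu<\mu_0$.

\medskip\noindent\textbf{Step 2: The angular integral.}
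Now $|\xi'|\simeq1$ on the support of $A(\mu,\cdot)$. By a partition of unity, a reflection and a permutation of the variables, we may assume $\xi_d\simeq1$ there. Substitute $\xi'=r(\eta,1)$, where $r\simeq1$ and $\eta\in\R^{d-2}$ with $|\eta|\le C_0$. The integral becomes
\[
\iint\ee^{\ii\tau rG(\sigma,\eta)}\tilde A(r,\eta)\dd\eta\dd r,\qquad\sigma=\frac{\mu^2}{r^2},\qquad G(\sigma,\eta)=\frac{x'}\tau\cdot(\eta,1)+\varphi(\sqrt\sigma,\eta,1),
\]
where $\tilde A$ has uniformly bounded derivatives. Let $B=\{|\eta|\le C_0+2\}$. By \eqref{eq:phase}, $G$ is smooth on $[0,1]\times B$, and $\partial_\sigma G\gtrsim1$. By \eqref{eq:hessian} with $k=d$, we also have $\nabla_\eta^2G\gtrsim1$. The functions $\partial_\sigma G$ and $\nabla^2_\eta G$ do not depend on $x'$, and they are bounded together with their derivatives.

If $d=2$, there is no variable $\eta$, and \eqref{eq:radial} below holds with $H=G$. Let $d\ge3$, and let $\eta_0$ be the minimum point of $G(0,\cdot)$ on $B$. If $|\eta_0|>C_0+1$, Lemma~\ref{lem:convex} gives $|\nabla_\eta G(0,\eta)|\gtrsim1$ for $|\eta|\le C_0$. The same then holds for $G(\sigma,\cdot)$ if $\mu_0$ is small. Integration by parts in $\eta$ bounds the integral by $C_N(1+\tau)^{-N}$ for every $N$, which suffices.

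If $|\eta_0|\le C_0+1$, then $\eta_0$ is a critical point. By uniform convexity and the implicit function theorem, for small $\sigma$ the function $G(\sigma,\cdot)$ has a critical point $\eta(\sigma)$ in the interior of $B$, and $\eta(\sigma)$ has uniformly bounded derivatives. Put $H(\sigma)=G(\sigma,\eta(\sigma))$ and
\[
J(r)=\int\ee^{\ii\tau r(G(\sigma,\eta(\sigma)+\eta)-H(\sigma))}\tilde A(r,\eta(\sigma)+\eta)\dd\eta.
\]
The phase in $J(r)$ vanishes to second order at $\eta=0$ for every $r$, and so does its $r$-derivative. Both parts of Lemma~\ref{lem:convex} therefore apply, with $n=d-2$. Since $H'(\sigma)=(\partial_\sigma G)(\sigma,\eta(\sigma))$, our integral takes the form
\begin{equation}\label{eq:radial}
\int\ee^{\ii\tau rH(\mu^2/r^2)}J(r)\dd r,\qquad|J|+|J'|\lesssim\tau^{-\frac{d-2}2},\quad H'\gtrsim1,\quad|H''|\lesssim1,
\end{equation}
where $J$ is supported in $r\simeq1$.

\medskip\noindent\textbf{Step 3: The radial integral.}
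If $\mu_0$ is small enough, then
\[
\frac{\mathrm d^2}{\mathrm dr^2}\big(rH(\mu^2/r^2)\big)=\frac{2\sigma}r\big(H'(\sigma)+2\sigma H''(\sigma)\big)\gtrsim\mu^2.
\]
Van der Corput's lemma \cite[Chapter~VIII, \S1.2]{Ste} bounds the integral in \eqref{eq:radial} by a constant times $(\tau\mu^2)^{-1/2}\tau^{-\frac{d-2}2}=\mu^{-1}\tau^{-\frac{d-1}2}$.
\end{proof}

\end{document}
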